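# The exact strength of the canonical approximation theorem for the Gandy–Hyland functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved, from fragments of both Transfer and Standard Part, that the Gandy–Hyland functional $\Gamma$ exists, is unique, and equals a primitive recursive approximation of nonstandard depth. He extracted a term computing a sufficient depth from Feferman's $\mu$ and a special fan functional. We remove Standard Part and show that the theorem is then *equivalent* to $\Pi^0_1$-Transfer. Without its uniqueness clause, it lies strictly between $\Pi^0_1$-Transfer and the disjunction of the two axioms. We also determine the exact degree, over Gödel's $\mathsf T$, of computing a sufficient depth. It is the join of $\Gamma$ and the fan functional, which is strictly below $\mu$. As a consequence, every continuous upper bound for $\Gamma$ Kleene-computes $\Gamma$.

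## 1. Introduction

### 1.1 Setting

Let $C$ be the class of pointwise continuous $Y:\mathbb N^{\mathbb N}\to\mathbb N$. For a finite sequence $s$ put $\hat s=s*0^\omega$. A function $\delta$ on finite sequences *solves $Y$ at $s$* if
$$\delta(s)=Y\big(s*0*\lambda n.\,\delta(s*(n+1))\big).$$
It is a *solution for $Y$* if this holds at every $s$. The Gandy–Hyland functional [4] assigns to each $Y\in C$ its solution $\Gamma(Y,\cdot)$. Its *canonical approximation* is the $\mathsf T$-definable functional
$$G(Y,s,M)=\begin{cases}Y(\hat s)&\text{if }|s|\ge M,\\ Y\big(s*0*\lambda n.\,G(Y,s*(n+1),M)\big)&\text{otherwise.}\end{cases}$$
Call $m$ a *stopping time* for $(Y,s)$ if $G(Y,s,M)=G(Y,s,m)$ for all $M\ge m$.

We use the systems of [10]. The internal system is $\mathsf B=\mathsf{E\text{-}PA}^{\omega*}+\mathsf{QF\text{-}AC}^{1,0}$. Its nonstandard extension $\mathsf P$, based on [1], adds a standardness predicate with its basic axioms, external induction, idealisation and Herbrandised choice. Write $f\approx g$ if $f(n)=g(n)$ for all standard $n$. Two further axioms are relevant.

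- **TRANS** ($\Pi^0_1$-Transfer): every standard function with a zero has a standard zero.
- **STP** (Standard Part): for every binary sequence $z$ there is a standard binary $f\approx z$.

Let $\mathrm{GH_{st}}(\Gamma)$ say that $\Gamma(Y,\cdot)$ solves $Y$ at $s$ for all standard $Y\in C$ and standard $s$. Let $\mathrm{CA}(\Gamma)$ say that $\Gamma(Y,s)=G(Y,s,M)$ for all such $Y,s$ and all nonstandard $M$. The canonical approximation theorem has three parts.

- **INV:** for standard $Y\in C$ and standard $s$, the value $G(Y,s,M)$ is the same for all nonstandard $M$.
- **EX:** some standard $\Gamma$ satisfies $\mathrm{GH_{st}}(\Gamma)$ and $\mathrm{CA}(\Gamma)$.
- **UN:** every $\Gamma$ satisfying $\mathrm{GH_{st}}(\Gamma)$ satisfies $\mathrm{CA}(\Gamma)$.

Its computational content concerns the following internal specifications, where $Y$ ranges over $C$.

| Specification | Requirement |
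|---|---|
| $\mathrm{STOP}(K)$ | $K(Y,s)$ is a stopping time for $(Y,s)$ |
| $\mathrm{GH}(\Gamma)$ | $\Gamma(Y,\cdot)$ is a solution for $Y$ |
| $\mathrm{BD}(H)$ | $Y$ has a solution $\delta$ with $\delta(\langle\rangle)\le H(Y)$ |
| $\mathrm{FF}(\Phi)$ | $\Phi(Y)$ is a modulus of uniform continuity of $Y$ on $2^{\mathbb N}$ |
| $\mathrm{SEQ}(\nu)$ | $Y(1^n0^\omega)=Y(1^\omega)$ for all $n\ge\nu(Y)$ |
| $\mathrm{MPC}(\Psi)$ | $\Psi(Y,f)$ is a modulus of continuity of $Y$ at $f$ |
| $\mathrm{MU}(\mu)$ | $h(\mu(h))=0$ whenever $h$ has a zero |

Write $S\le S'$ if $\mathsf B\vdash\forall F\,(S'(F)\to S(tF))$ for some closed term $t$. The relations $\equiv$ and $<$ are defined as usual, and $S+S'$ specifies a pair of functionals.

### 1.2 Previous results

The main theorem of Sanders [10, Theorem 4.1 and Corollary 4.3] is
$$\mathsf P+\Sigma^0_2\text{-TRANS}+\mathrm{STP}\ \vdash\ \mathrm{INV}\wedge\mathrm{EX}\wedge\mathrm{UN}.$$
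From it he extracts a term computing stopping times from $\mu$ together with a special fan functional $\Theta$. The latter selects finite subcovers from arbitrary canonical covers of Cantor space. He also gives a version with MPC in place of MU, which uses additional choice functionals [10, Corollaries 4.4 and 4.5]. A pointwise variant [10, Corollary 4.13] needs $\Theta$, a modulus of continuity for $Y$, and a bound on $\Gamma(Y,\cdot)$. The main results are restated with the same hypotheses in [11, §5], and I know of no later improvement.

The hypotheses STP and $\Theta$ are substantial. Normann and Sanders [9] proved that no type-two functional computes a special fan functional. By term extraction, TRANS therefore does not imply STP. They also proved that TRANS and STP together yield $\mathsf{ATR}_0$ relative to the standard world.

On the semantic side, Gandy and Hyland [4] proved that $\Gamma$ has a recursive associate but is not Kleene-computable in the fan functional. Longley and Normann [8, Theorem 9.5.4] relate the totality of $\Gamma$ in a model to arithmetical comprehension.

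### 1.3 New results

**Theorem A.** $\mathsf P\vdash \mathrm{TRANS}\leftrightarrow(\mathrm{EX}\wedge\mathrm{UN})$.

**Theorem B.** We have
$$\mathrm{STOP}\ \equiv\ \mathrm{GH}+\mathrm{FF}\ \equiv\ \mathrm{GH}+\mathrm{SEQ}\ \equiv\ \mathrm{BD}+\mathrm{SEQ}.$$
Moreover, $\mathrm{GH}<\mathrm{STOP}$, $\mathrm{FF}<\mathrm{STOP}$, and $\mathrm{STOP}<\mathrm{MU}\equiv\mathrm{MPC}$.

**Theorem C.** Over $\mathsf P$,
$$\mathrm{TRANS}\wedge\mathrm{STP}\ \Longrightarrow\ \mathrm{TRANS}\ \Longrightarrow\ \mathrm{EX}\ \Longleftrightarrow\ \mathrm{INV}\ \Longrightarrow\ \mathrm{TRANS}\vee\mathrm{STP},$$
and none of the three one-way arrows reverses. EX also follows from the existence of standard $H,\nu$ with $\mathrm{BD}(H)$ and $\mathrm{SEQ}(\nu)$. It does not follow from the existence of a standard $\Gamma$ with $\mathrm{GH}(\Gamma)$.

The strictness of the first arrow is the result of [9] quoted above.

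**Corollary D.** Over the Kleene–Kreisel continuous functionals, every $H$ with $H(Y)\ge\Gamma(Y,\langle\rangle)$ for all $Y$ Kleene-computes $\Gamma$ and a stopping-time functional. Hence no functional Kleene-computable in the fan functional even dominates $\Gamma(\cdot,\langle\rangle)$.

So $\Theta$ can be deleted from Sanders's extracted theorem, and $\mu$ can be replaced by a strictly weaker oracle that is optimal. The central construction is Proposition 8. It produces a continuous functional $Y^\sharp$ whose $\Gamma$-value is a stopping time for $Y$.

## 2. Preliminaries

We write $f|n$ for the first $n$ values of $f$, and $[s]$ for the set of infinite extensions of $s$. The *children* of $s$ are the sequences $s*(n+1)$. Its *descendants* are the sequences $s*t$ with $t$ zero-free and possibly empty. For a finite or infinite sequence $f$, put $\tilde f(i)=1$ if $f(i)\ge2$, and $\tilde f(i)=0$ otherwise. Note that $G(Y,s,M)$ is always a value of $Y$ on $[s]$.

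We use the following facts about $\mathsf P$ [1; 10, §§2–3]. Here $\varphi$ is internal, and "monotone" means preserved when $n$ increases.

- **Standardness.** Terms in standard parameters denote standard objects. The standard numbers form a proper initial segment.
- **Underspill.** If $\varphi(n)$ holds for all nonstandard $n$, it holds for some standard $n$.
- **Idealisation.** If for each standard finite list some $y$ satisfies $\varphi(x,y)$ for all $x$ in the list, then some $y$ satisfies $\varphi(x,y)$ for all standard $x$.
- **Monotone choice.** For monotone $\varphi$, $\forall^{\rm st}x\,\exists^{\rm st}n\,\varphi(x,n)$ implies $\exists^{\rm st}F\,\forall^{\rm st}x\,\varphi(x,Fx)$. Nonstandard parameters are allowed in $\varphi$.
- **Extraction.** If $\varphi$ is provably monotone and $\mathsf P\vdash\forall^{\rm st}x\,\exists^{\rm st}n\,\varphi(x,n)$, then $\mathsf B\vdash\forall x\,\varphi(x,tx)$ for a closed term $t$.

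The next three lemmas are proved in $\mathsf B$.

**Lemma 1.** Let $Y\in C$, and let $A(s)$ have the form $\forall k\,a(s,k)=0$. Suppose that for every descendant $s$ of $s_0$:

1. $A(s)$ holds if $Y$ is constant on $[s]$;
2. $A(s)$ holds if $A$ holds at all children of $s$.

Then $A(s_0)$ holds.

*Proof.* Call $(s,k)$ bad if $s$ is a descendant of $s_0$ and $a(s,k)\ne0$. By (2), for each bad $(s,k)$ there is a bad $(s',k')$ with $s'$ a child of $s$. Quantifier-free choice gives a function selecting such a pair. If $A(s_0)$ fails, iterating this function gives $f$ such that $A(f|j)$ fails for all $j\ge|s_0|$. But $Y$ is constant on $[f|j]$ for large $j$, contradicting (1). ∎

Taking $A(s)$ to be $\delta(s)=\delta'(s)$ shows that each $Y\in C$ has at most one solution.

A sequence $(x_j)$ in Baire space is *controlled by $b$* if $x_j(i)=x_{b(i)}(i)$ whenever $j\ge b(i)$. Its limit is $x=\lambda i.\,x_{b(i)}(i)$. In particular, if $x_j|j=x|j$ for all $j$, then $(x_j)$ is controlled by $b(i)=i+1$ and has limit $x$. The next lemma is a form of Grilliot's trick [5]; see also [3].

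**Lemma 2.** Let $(x_j)$ be controlled by $b$, with limit $x$.

(a) For any type-two $F$, and any predicate $R$ given by a characteristic function, the truth value of $\exists j\,[R(j)\wedge F(x_j)\ne F(x)]$ is given by a term in $F,R,(x_j),b$.

(b) If $F\in C$ and $\mathrm{SEQ}(\nu)$, the least $m$ such that $F(x_j)=F(x)$ for all $j\ge m$ is given by a term in $\nu,F,(x_j),b$.

*Proof.* For $\alpha\in\mathbb N^{\mathbb N}$ put $x_\alpha(i)=x_l(i)$, where $l$ is the first zero of $\alpha$ below $b(i)$, or $l=b(i)$ if there is none. The map $\alpha\mapsto x_\alpha$ is continuous and given by a term. If $j$ is the first zero of $\alpha$, then $x_\alpha=x_j$. If $\alpha$ is zero-free, then $x_\alpha=x$.

For (a), let $\alpha$ be the binary sequence vanishing exactly at the witnesses $j$, and test whether $F(x_\alpha)\ne F(x)$. For (b), the number $\nu(\lambda\alpha.F(x_\alpha))$ has the required property, and a bounded search finds the least such number. ∎

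The third lemma supplies functionals whose approximations change at a prescribed depth. Let $T$ be a binary tree with a node of length $k\ge1$. Let $Q(f,j)$ be the conjunction of:

- $f|j$ is zero-free and $\tilde f|j\in T$;
- either $j=k$, or else $j<k$, $f(j)=0$ and $f(j+1)+f(j+2)>0$.

Put $Z_{T,k}(f)=1$ if $\exists j\,Q(f,j)$, and $Z_{T,k}(f)=0$ otherwise.

**Lemma 3.** The functional $Z=Z_{T,k}$ is in $C$, and $G(Z,\langle\rangle,k-1)=0$ while $G(Z,\langle\rangle,k)=1$.

*Proof.* The value $Z(f)$ depends only on $f|(k+2)$, so $Z\in C$.

For zero-free $s$ with $|s|<k$ we have $Z(\hat s)=0$. By downward induction on $|s|$, it follows that $G(Z,s,k-1)=Z(\hat s)=0$ for all such $s$.

Now choose $t\in\{1,2\}^k$ with $\tilde t\in T$. Then $G(Z,t,k)=Z(\hat t)=1$. Suppose that $j<k$ and $G(Z,t|(j+1),k)=1$. The argument $f$ of $Z$ in the equation for $G(Z,t|j,k)$ then has a $1$ in position $j+1$ or $j+2$. So $Q(f,j)$ holds and $G(Z,t|j,k)=1$. Downward induction finishes the proof. ∎

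## 3. The equivalence with Transfer

### 3.1 Certificates

Fix $Y\in C$ and put $y(\sigma)=Y(\hat\sigma)$. By continuity, $Y$ has constant value $v$ on $[\sigma]$ if and only if $\forall\tau\,y(\sigma*\tau)=v$.

A *certificate* is a finite list $c$ of triples $(s,w,v)$, where $s,w$ are finite sequences and $v$ is a number, such that for each entry:

- $Y$ has constant value $v$ on $[s*0*w]$;
- for each $n<|w|$, some earlier entry has the form $(s*(n+1),w',w(n))$.

For an entry $(s,w,v)$ we call $s$ a *node* of $c$, and say that $c$ *certifies $v$ at $s$*. Let $d(c)$ be one more than the maximal length of a node of $c$. Being a certificate is $\Pi^0_1$ in $y$.

**Lemma 4** ($\mathsf B$).

(a) If $c$ certifies $v$ at $s$, and $\delta$ solves $Y$ at every node of $c$, then $\delta(s)=v$. In particular $G(Y,s,M)=v$ for all $M\ge d(c)$, so certified values are unique.

(b) Suppose that the set of certificates and the set $D$ of all their nodes have characteristic functions. Then every $s$ belongs to $D$.

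*Proof.* (a) Use induction along $c$. At an entry $(s,w,v)$, the induction hypothesis places $s*0*\lambda n.\delta(s*(n+1))$ in $[s*0*w]$. Hence $\delta(s)=v$. For the second assertion, $G(Y,\cdot,M)$ solves $Y$ at every sequence of length less than $M$.

(b) By quantifier-free choice there is a function $\gamma$ giving the certified value at each member of $D$. Apply Lemma 1 to the predicate $s\in D$.

If $Y$ is constant on $[s]$, the single entry $(s,\langle\rangle,Y(\hat s))$ is a certificate. Suppose instead that all children of $s$ lie in $D$, and put $g=\lambda n.\gamma(s*(n+1))$. Choose $m$ such that $Y$ is constant on $[s*0*(g|m)]$. Concatenate certificates for the first $m$ children, and append $(s,g|m,Y(s*0*g))$. The result is a certificate, so $s\in D$. ∎

Given $\mu$, the two characteristic functions and the least certificate $c$ for $s$ are given by terms in $\mu,Y,s$. Setting $K(Y,s)=d(c)$ proves
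$$\mathrm{STOP}\le\mathrm{MU}.\tag{1}$$

### 3.2 TRANS implies EX and UN

Work in $\mathsf P+\mathrm{TRANS}$, and let $a$ be a standard function of two variables. By TRANS, monotone choice and bounded search, there is a standard $e$ such that
$$a(m,n)=0\ \to\ a(m,e(m))=0$$
for all standard $m,n$. By TRANS again, this holds for all $m,n$. So the predicate $\exists n\,a(m,n)=0$ has a standard characteristic function.

By iteration, every arithmetical predicate with standard parameters has a standard characteristic function. If such a predicate has a witness, TRANS gives a standard one. (In particular, TRANS is equivalent to $\Sigma^0_2$-TRANS. The real saving in Theorem A is STP.)

Lemma 4(b) now shows that *for standard $Y\in C$, every standard $s$ has a standard certificate*. By monotone choice there is a standard $K$ such that, for all such $Y,s$, we have $K(Y,s)\ge d(c)$ for some certificate $c$ for $s$. Put
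$$\Gamma(Y,s)=G(Y,s,K(Y,s)).$$
This functional is standard. By Lemma 4(a) it returns the certified value on standard inputs, and $\mathrm{CA}(\Gamma)$ holds.

Fix standard $Y\in C$ and $s$, and a standard certificate $c$ with an entry $(s,w,v)$. All nodes of $c$ are standard. Hence $\Gamma(Y,s*(n+1))=w(n)$ for $n<|w|$, and so
$$Y\big(s*0*\lambda n.\Gamma(Y,s*(n+1))\big)=v=\Gamma(Y,s).$$
This proves EX.

If $\mathrm{GH_{st}}(\Gamma_1)$, then $\Gamma_1(Y,\cdot)$ solves $Y$ at every node of $c$. By Lemma 4(a), $\Gamma_1(Y,s)=v=G(Y,s,M)$ for all nonstandard $M$. This proves UN.

### 3.3 The reversal

We adapt Kreisel's argument against extensional moduli of continuity; see [14, 9.6.10–11]. An analogous implication from nonstandard continuity to TRANS, for functions on $[0,1]$, appears in [12].

**Lemma 5** ($\mathsf B$). Given $\Psi$ of type three and $h$ of type one, there are $Y_h,V_h\in C$, given by terms in $\Psi,h$, with the following property. Suppose that $h$ has first zero $k$, and that $\Psi(Y_h)$ and $\Psi(V_h)$ are moduli of continuity at $0^\omega$ for $Y_h$ and $V_h$. Then $k<\Psi(V_h)$.

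*Proof.* Let $m=\Psi(\lambda x.0)$. For any function $p$, put $Y_p(x)=1$ if $p$ has a zero below $x(m)$, and $Y_p(x)=0$ otherwise. Put $E(p)=1$ if $\Psi(Y_p)>m$, and $E(p)=0$ otherwise. If $p$ is zero-free, then $Y_p=\lambda x.0$, so $E(p)=0$ by extensionality.

Put $h_x(i)=h(i)$ if $h$ has a first zero $l\le i$ and $x(l)=0$. Otherwise put $h_x(i)=\max(h(i),1)$. Let $V_h(x)=E(h_x)$. Each of $Y_h,V_h$ depends on at most one coordinate, so both are in $C$.

Under the stated hypotheses, $Y_h(0^\omega)=0$ and $Y_h(0^m*(k+1)*0^\omega)=1$. Hence $E(h)=1$. Now $h_x=h$ if $x(k)=0$, and $h_x$ is zero-free otherwise. So $V_h(x)=1$ exactly when $x(k)=0$, which forces $\Psi(V_h)>k$. ∎

Bounded search now gives $\mathrm{MU}\le\mathrm{MPC}$. The converse is [10, Corollary 3.7], so
$$\mathrm{MU}\equiv\mathrm{MPC}.\tag{2}$$

Now work in $\mathsf P+\mathrm{EX}+\mathrm{UN}$, and let $\Gamma$ witness EX. We claim that $Y(g)=Y(0^\omega)$ whenever $Y\in C$ is standard and $g\approx0^\omega$.

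Define a standard $Z\in C$ by $Z(0*x)=Y(x)$ and $Z((n+1)*x)=0$. Then $G(Z,\langle\rangle,M)=Y(0^\omega)$ for every $M$. Define
$$\delta(\langle\rangle)=Y(g),\qquad \delta(\langle n+1\rangle)=g(n),\qquad \delta(s)=\Gamma(Z,s)\ \text{ for all other }s.$$
Then $\delta$ solves $Z$ at every standard $s$. At $\langle\rangle$ this holds by definition. At a standard $\langle n+1\rangle$ both sides are $0$. At any other standard $s$, the function $\delta$ agrees with $\Gamma(Z,\cdot)$ at $s$ and at all its children.

Say that $W$ *passes test $N$* if $W(\hat\sigma)=Z(\hat\sigma)$ for all $\sigma$ with code below $N$. Each $W\in C$ other than $Z$ fails all sufficiently large tests. By internal induction, one test suffices for any finite list of such $W$. By idealisation, there is $N$ such that $Z$ is the only standard member of $C$ passing test $N$.

Put $\Gamma_1(W,s)=\delta(s)$ if $W$ passes test $N$, and $\Gamma_1(W,s)=\Gamma(W,s)$ otherwise. Then $\mathrm{GH_{st}}(\Gamma_1)$ holds. By UN, for nonstandard $M$,
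$$Y(g)=\Gamma_1(Z,\langle\rangle)=G(Z,\langle\rangle,M)=Y(0^\omega).$$
This proves the claim.

By the claim and underspill, every standard $Y\in C$ has a standard modulus of continuity at $0^\omega$. Monotone choice gives a standard $\Psi$ returning such moduli. If $h$ is standard and has a zero, then $Y_h$ and $V_h$ are standard. By Lemma 5, the first zero of $h$ lies below the standard number $\Psi(V_h)$. So TRANS holds, and **Theorem A is proved.** ∎

## 4. The degree of the stopping time

In this section we work in $\mathsf B$.

**Proposition 6.** $\mathrm{GH}\le\mathrm{STOP}$.

*Proof.* Put $\Gamma(Y,s)=G(Y,s,K(Y,s))$. Given $Y\in C$ and $s$, let $g=\lambda n.\Gamma(Y,s*(n+1))$. Choose $m$ such that $Y$ is constant on $[s*0*(g|m)]$. Let $M$ exceed $|s|$, $K(Y,s)$, and $K(Y,s*(n+1))$ for all $n<m$. Then $\Gamma(Y,s)=G(Y,s,M)=Y(s*0*g)$. ∎

**Proposition 7.** $\mathrm{SEQ}\le\mathrm{STOP}$.

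*Proof.* Let $Y\in C$, and write $\Delta(n)$ for $Y(1^n0^\omega)\ne Y(1^\omega)$. By continuity, the $n$ satisfying $\Delta(n)$ are bounded. Suppose first that there is a largest one, $k$, and that $k\ge1$. Let $T$ be the full binary tree. We show that $Z_{T,k}$ is given by a term $Z^Y$ in $Y$ alone.

The relation $j\le k$ is equivalent to $\exists n\,[n\ge j\wedge\Delta(n)]$. By Lemma 2(a) it is decided by a term in $Y,j$. Hence $Q(f,j)$ is decided by a term in $Y,f,j$. Since $Q(f,j)$ implies $j\le k$,
$$\exists j\,Q(f,j)\iff\exists n\,\big[(\exists j\le n)\,Q(f,j)\wedge\Delta(n)\big].$$
A second application of Lemma 2(a) gives the term $Z^Y$.

For every $Y$ put $\nu(Y)=K(Z^Y,\langle\rangle)+1$. In the case just considered, Lemma 3 gives $K(Z^Y,\langle\rangle)\ge k$, so $\nu(Y)$ is correct. In the remaining case $\Delta(n)$ fails for all $n\ge1$, and any positive value is correct. ∎

**Proposition 8.** $\mathrm{STOP}\le\mathrm{BD}+\mathrm{SEQ}$.

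*Proof.* Assume $\mathrm{BD}(H)$ and $\mathrm{SEQ}(\nu)$, and fix $Y\in C$. We construct a functional $Y^\sharp$ that reads $s*0*g$ as a list $g$ of proposed stopping times for the children of $s$. It returns the resulting stopping time for $s$.

*Definition of $Y^\sharp$.* If $f$ is zero-free, put $x^f_M=f$ for all $M$. If $f=s*0*g$ with $s$ zero-free, put
$$x^f_M=\begin{cases}\hat s&\text{if }M\le|s|,\\ s*0*\lambda n.\,G\big(Y,s*(n+1),\min(M,g(n))\big)&\text{if }M>|s|.\end{cases}$$
This definition needs no unbounded search. If $f|i$ is zero-free, then $x^f_M(i)=f(i)$. Otherwise let $j<i$ be the first zero of $f$. Then $x^f_M(i)$ is $0$ for $M\le j$, and is $G(Y,(f|j)*(i-j),\min(M,f(i)))$ for $M>j$.

Thus $x^f_M$ is given by a term, and $x^f_M|i$ depends only on $M$ and $f|i$. The sequence $(x^f_M)_M$ is controlled by $b_f(i)=\max(i,f(i))$. Let $x^f$ be its limit, and define
$$Y^\sharp(f)=\text{the least }m\text{ such that }Y(x^f_M)=Y(x^f)\text{ for all }M\ge m.$$
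By Lemma 2(b), $Y^\sharp$ is given by a term in $Y,\nu$.

*Continuity of $Y^\sharp$.* Fix $f$. Choose $i$ such that $Y$ is constant on $[x^f|i]$, and choose $r\ge b_f(l)$ for all $l<i$. For $f'\in[f|i]$, the points $x^{f'}_M$ with $M\ge r$ lie in $[x^f|i]$, and so does $x^{f'}$.

Next choose $i'\ge i$ such that $Y$ is constant on $[x^f_M|i']$ for each $M<r$. For $f'\in[f|i']$ we then have $Y(x^{f'})=Y(x^f)$, and $Y(x^{f'}_M)=Y(x^f_M)$ for all $M$. Hence $Y^\sharp$ is constant on $[f|i']$.

*Correctness.* By BD there is a solution $\kappa$ for $Y^\sharp$ with $\kappa(\langle\rangle)\le H(Y^\sharp)$. Let $A(s)$ be the $\Pi^0_1$ statement that $\kappa(s)$ is a stopping time for $(Y,s)$. It holds whenever $Y$ is constant on $[s]$.

Suppose that $s$ is zero-free and that $A$ holds at all its children. Put $f=s*0*\lambda n.\kappa(s*(n+1))$. For every child $t$ and every $M$,
$$G(Y,t,\min(M,\kappa(t)))=G(Y,t,M).$$
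Therefore $Y(x^f_M)=G(Y,s,M)$ for every $M$. Since $\kappa(s)=Y^\sharp(f)$, we obtain $A(s)$.

Lemma 1 gives $A(\langle\rangle)$. So $H(Y^\sharp)$ is a stopping time for $(Y,\langle\rangle)$.

For arbitrary $s$, put $Y_s=\lambda f.Y(s*f)$. Induction on $\max(M-|t|,0)$ gives $G(Y,s*t,|s|+M)=G(Y_s,t,M)$. Hence
$$K(Y,s)=|s|+H\big((Y_s)^\sharp\big)$$
satisfies STOP. ∎

The next reduction is related to Berger and Oliva's definition of the fan functional from modified bar recursion and Kohlenbach's bar recursion [2]. We prove it directly.

**Proposition 9.** $\mathrm{FF}\le\mathrm{GH}+\mathrm{SEQ}$.

*Proof.* Let $Y\in C$, $y(\tau)=Y(\hat\tau)$ and $W(f)=Y(\tilde f)$. Then $W\in C$. If $W$ is constant on $[s]$, then $y$ is constant on the binary extensions of $\tilde s$.

For $f=s*0*g$ with $s$ zero-free, put $L=\max(|s|+1,g(0),g(1))$. Let $U(f)=L$ if $y$ is nonconstant on the binary extensions of $\tilde s$ of length $L$. In all other cases, including zero-free $f$, let $U(f)=0$.

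The functional $U$ is locally constant at each $f$ that has a zero. If $f$ is zero-free and $W$ is constant on $[f|j]$, then $U$ vanishes on $[f|j]$. So $U\in C$.

To define $U(f)$ by a term, put $x_j=\tilde f$ with one possible exception. Suppose that $j$ is the first zero of $f$, and that some binary extension $\tau$ of $\tilde f|j$ of length $L$ has $y(\tau)\ne Y(\tilde f)$. In that case put $x_j=\hat\tau$ for the least such $\tau$. Then $x_j|j=\tilde f|j$ for all $j$. Lemma 2(b) gives $m$ with $Y(x_j)=Y(\tilde f)$ for all $j\ge m$. If $U(f)\ne0$, the exception occurs, so $f$ has a zero below $m$. Bounded search therefore defines $U$ by a term in $Y,\nu$.

Put $\kappa=\Gamma(U,\cdot)$. Let $A(s)$ say that $y(\tau*\rho)=y(\tau)$ for all binary $\tau,\rho$ such that $\tau$ extends $\tilde s$ and $|\tau|\ge\kappa(s)$. This holds if $W$ is constant on $[s]$.

Suppose that $s$ is zero-free and that $A(s*1)$ and $A(s*2)$ hold. Then the required equality holds whenever
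$$|\tau|\ge L=\max(|s|+1,\kappa(s*1),\kappa(s*2)).$$
If $\kappa(s)=L$, this is $A(s)$. Otherwise $y$ is constant on the binary extensions of $\tilde s$ of length $L$. It is then constant on all binary extensions of $\tilde s$: truncate the longer ones, and pad the shorter ones with zeros. Again $A(s)$ holds.

Lemma 1, applied to $W$, gives $A(\langle\rangle)$. By continuity of $Y$, the number $\kappa(\langle\rangle)$ is a modulus of uniform continuity of $Y$ on $2^{\mathbb N}$. ∎

Trivially $\mathrm{SEQ}\le\mathrm{FF}$ and $\mathrm{BD}\le\mathrm{GH}$. Together with Propositions 6–9, this gives
$$\mathrm{STOP}\le\mathrm{BD}+\mathrm{SEQ}\le\mathrm{GH}+\mathrm{FF}\le\mathrm{GH}+\mathrm{SEQ}\le\mathrm{STOP}.$$
These are the equivalences in the first line of Theorem B.

## 5. The theorem without uniqueness

**Proposition 10.** $\mathsf P\vdash\mathrm{INV}\leftrightarrow\mathrm{EX}$.

*Proof.* Clearly EX implies INV. Assume INV. By underspill and monotone choice, there is a standard $K$ giving stopping times for all standard $Y\in C$ and standard $s$. The standard functional $\Gamma(Y,s)=G(Y,s,K(Y,s))$ satisfies CA. It remains to prove $\mathrm{GH_{st}}(\Gamma)$.

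The proof of Proposition 7 uses the correctness of $K$ only at $(Z^Y,\langle\rangle)$, which is standard when $Y$ is. It therefore gives a standard $\nu$ that is correct on all standard $Y\in C$. The proof of Lemma 2(b) then yields:

(∗) If $Y\in C$ is standard, and $(x_j)$ is a standard sequence with a standard control and limit $x$, then there is a standard $m$ with $Y(x_j)=Y(x)$ for all $j\ge m$.

Fix a standard $Y\in C$. If $f\approx g$ are both standard, then $Y(f)=Y(g)$. To see this, let $x_j$ agree with $f$ below $j$ and with $g$ from $j$ onwards. The limit is $f$, while $x_m=g$ for every standard $m$, so (∗) applies.

For standard $s$, apply (∗) to
$$x_M=s*0*\lambda n.\,G\big(Y,s*(n+1),\min(M,K(Y,s*(n+1)))\big).$$
This sequence is controlled by the values of $K$, and its limit is $x=s*0*\lambda n.\Gamma(Y,s*(n+1))$. For standard $M$, the point $x'_M=s*0*\lambda n.G(Y,s*(n+1),M)$ is standard and $x'_M\approx x_M$. So for large standard $M$,
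$$Y(x)=Y(x_M)=Y(x'_M)=G(Y,s,M)=\Gamma(Y,s).\qquad∎$$

The next result resembles the internal disjunctions of [13], which split on whether all functionals are continuous. Here that case distinction is unavailable, since the functional $F$ below may be discontinuous even though TRANS fails.

**Proposition 11.** $\mathsf P\vdash\mathrm{INV}\to\mathrm{TRANS}\vee\mathrm{STP}$.

*Proof.* Suppose both disjuncts fail. Fix a standard $h$ that has a zero but no standard zero. Fix a binary $z$ such that $f\not\approx z$ for all standard binary $f$.

By monotone choice, there is a standard $F$ such that $f|F(f)\ne z|F(f)$ for all standard binary $f$. Define the standard binary tree
$$T=\{\sigma: F((\sigma|j)*0^\omega)>j\text{ for all }j\le|\sigma|\}.$$
For standard $j$, the sequence $(z|j)*0^\omega$ is standard and agrees with $z$ below $j$. Its $F$-value therefore exceeds $j$. Hence $z|j\in T$ for every standard $j$.

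Let $k$ be least such that either $h(k)=0$ or $T$ has no node of length $k+1$. Then $k$ is nonstandard. By minimality, $T$ has a node of length $k$.

We claim that $Z_{T,k}$ is nevertheless standard. The relation $j\le k$ is decided by a bounded search from $j,h,F$. So $Q(f,j)$ is decided by a term in $f,j,h,F$.

Put $x_j=(\tilde f|j)*0^\omega$. If $Q(f,j)$ holds, then $\tilde f|j\in T$, so $F(x_j)>j$. If also $j\ge F(\tilde f)$, then $F(x_j)\ne F(\tilde f)$. Consequently, for every $f$,
$$\exists j\,Q(f,j)\iff(\exists j<F(\tilde f))\,Q(f,j)\ \vee\ \exists j\,\big[Q(f,j)\wedge F(x_j)\ne F(\tilde f)\big].$$
The first disjunct is a bounded search. The second is decided by Lemma 2(a), which does not require $F$ to be continuous. So $Z_{T,k}$ is given by a term in $h,F$, and is standard.

By Lemma 3, $Z_{T,k}\in C$, and its approximations at the nonstandard depths $k-1$ and $k$ differ. Hence INV fails. ∎

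## 6. Separations

We use two models of $\mathsf B$: the full set-theoretic type structure, and the structure $\mathsf{Ct}$ of Kleene–Kreisel continuous functionals [7, 8]. In $\mathsf{Ct}$ every type-two object is continuous. Both $\Gamma$ and the fan functional belong to $\mathsf{Ct}$, and $\Gamma$ is not Kleene-computable in the fan functional there [4]. Closed terms denote Kleene-computable functionals.

### End of the proof of Theorem B

By (1), (2) and Section 4, only strictness remains.

Since $\mathrm{STOP}\le\mathrm{GH}+\mathrm{FF}$, the model $\mathsf{Ct}$ contains a functional satisfying STOP. It contains none satisfying MU, as any such functional is discontinuous. So $\mathrm{MU}\not\le\mathrm{STOP}$. The Gandy–Hyland theorem and Proposition 6 give $\mathrm{STOP}\not\le\mathrm{FF}$.

For $\mathrm{STOP}\not\le\mathrm{GH}$, it suffices by Proposition 7 to prove $\mathrm{SEQ}\not\le\mathrm{GH}$. We use Howard's majorizability relation [6] in the full type structure. At type zero it is $\ge$. At higher types, $F^*$ majorizes $F$ if $F^*x^*$ majorizes $Fx$ whenever $x^*$ majorizes $x$. Every closed term has a majorant.

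Let $\Gamma(Y,\cdot)$ be the solution for $Y$ if $Y\in C$, and zero otherwise. We show that $\Gamma$ has a majorant. (Compare the existence of modified bar recursion among the strongly majorizable functionals [2].)

Given $Y^*$, let $\mathcal Y$ be the set of $Y\in C$ majorized by $Y^*$. Every compact subset of Baire space is pointwise bounded by some nondecreasing $b$. On that set, all members of $\mathcal Y$ are bounded by $Y^*(b)$. Put
$$\beta(s)=\sup\{\Gamma(Y,s):Y\in\mathcal Y\},\qquad \sup\emptyset=0.$$
If $\beta$ is finite at all children of $s$, then the points $s*0*\lambda n.\Gamma(Y,s*(n+1))$ with $Y\in\mathcal Y$ lie in one compact set. So $\beta(s)$ is finite.

Thus, if $\beta$ were infinite somewhere, there would be $f$ with $\beta(f|j)=\infty$ for all large $j$. Since $\Gamma(Y,f|j)$ is a value of $Y$ on $[f|j]$, we could choose $Y_j\in\mathcal Y$ and $f_j\in[f|j]$ with $Y_j(f_j)>j$. But $f$ and the $f_j$ form a compact set, a contradiction.

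Hence $\beta$ is finite everywhere. Let $\Gamma^*(Y^*,n)$ be the maximum of $\beta(s)$ over all $s$ with code at most $n$. Then $\Gamma^*$ majorizes $\Gamma$.

It follows that $t\Gamma$ is majorizable for every closed term $t$. However, the functionals $Y_k(f)=\min(f(k),1)$ are all majorized by the constant $1$, and $\mathrm{SEQ}(\nu)$ forces $\nu(Y_k)>k$. So no $\nu$ satisfying SEQ is majorizable. ∎

### Proof of Theorem C

The displayed implications follow from Theorem A and Propositions 10 and 11.

A standard $K$ satisfying STOP gives INV, and hence EX. By Proposition 8, standard $H,\nu$ satisfying BD and SEQ give such a $K$.

It remains to prove the non-implications. That TRANS does not imply STP is due to [9].

*EX does not imply TRANS.* Otherwise $\mathsf P$ would prove
$$\forall^{\rm st}K,h\ \exists^{\rm st}n\ \big[\mathrm{STOP}(K)\wedge\exists i\,h(i)=0\ \to\ (\exists i\le n)\,h(i)=0\big].$$
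Extraction would give $\mathrm{MU}\le\mathrm{STOP}$, contrary to Theorem B.

*STP does not imply INV.* By [10, Theorem 3.3], STP holds if $Y(f)=Y(g)$ for every standard $Y$ and all binary $f\approx g$. Hence STP holds if all type-two functionals are continuous and some standard $\Phi$ satisfies FF. If STP implied INV, then by underspill $\mathsf P$ would prove
$$\forall^{\rm st}\Phi,Y,s\ \exists^{\rm st}m\ \big[\forall W\,(W\in C)\wedge\mathrm{FF}(\Phi)\ \to\ m\text{ is a stopping time for }(Y,s)\big].$$
Extraction and Proposition 6 would then define $\Gamma$ from the fan functional in $\mathsf{Ct}$, contrary to [4].

*A standard $\Gamma$ satisfying GH does not give EX.* Otherwise underspill and extraction would give $\mathrm{STOP}\le\mathrm{GH}$ in the same way, contrary to Theorem B. ∎

### Proof of Corollary D

By Lemma 2(a), the predicate $(\forall n\ge m)\,Y(1^n0^\omega)=Y(1^\omega)$ is decided by a term in $Y,m$. In $\mathsf{Ct}$ an unbounded search for such an $m$ always terminates. So some Kleene-computable $\nu$ satisfies SEQ in $\mathsf{Ct}$.

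Any $H$ as in the corollary satisfies BD. By Propositions 8 and 6, a stopping-time functional and $\Gamma$ are given by terms in $H,\nu$. Both are therefore Kleene-computable in $H$. The last assertion follows from the Gandy–Hyland theorem. ∎

## References

1. B. van den Berg, E. Briseid, P. Safarik, *A functional interpretation for nonstandard arithmetic*, Ann. Pure Appl. Logic 163 (2012), 1962–1994.
2. U. Berger, P. Oliva, *Modified bar recursion and classical dependent choice*, Logic Colloquium '01 (2005), 89–107; and *Modified bar recursion*, Math. Structures Comput. Sci. 16 (2006), 163–183.
3. M. Escardó, *Constructive decidability of classical continuity*, Math. Structures Comput. Sci. 25 (2015), 1578–1589.
4. R. O. Gandy, J. M. E. Hyland, *Computable and recursively countable functions of higher type*, Logic Colloquium 76, North-Holland, 1977, 407–438.
5. T. Grilliot, *On effectively discontinuous type-2 objects*, J. Symbolic Logic 36 (1971), 245–248.
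6. W. A. Howard, *Hereditarily majorizable functionals of finite type*, appendix to A. S. Troelstra (ed.), Lecture Notes in Math. 344, Springer, 1973.
7. U. Kohlenbach, *Applied Proof Theory*, Springer, 2008.
8. J. Longley, D. Normann, *Higher-Order Computability*, Springer, 2015.
9. D. Normann, S. Sanders, *Computability theory, Nonstandard Analysis, and their connections*, arXiv:1702.06556.
10. S. Sanders, *The Gandy-Hyland functional and a computational aspect of Nonstandard Analysis*, arXiv:1502.03622.
11. S. Sanders, *The computational content of Nonstandard Analysis*, arXiv:1606.06386.
12. S. Sanders, *Nonstandard Analysis and Constructivism!*, arXiv:1704.00281.
13. S. Sanders, *Splittings and disjunctions in Reverse Mathematics*, arXiv:1805.11342.
14. A. S. Troelstra, D. van Dalen, *Constructivism in Mathematics*, vol. II, North-Holland, 1988.
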